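\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\DT}{\mathcal D_T}
\newcommand{\DTT}{\mathcal D_{T^*}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Complex symmetric contractions without the model]{Complex symmetric contractions without the functional model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chevrot, Fricain and Timotin proved that complex symmetry of a Hilbert space contraction is equivalent to symmetry of its characteristic function. We give a short, self-contained proof, based on the powers of one unitary $2\times2$ operator matrix. It uses no functional model, no uniqueness theorem for realizations, and no splitting of the contraction into unitary and completely non-unitary parts.
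\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a Hilbert space is complex symmetric when $T=CT^*C$ for some antilinear isometric involution $C$. The general theory of this class is due to Garcia and Putinar~\cite{GP}. For contractions, Chevrot, Fricain and Timotin~\cite[Theorem 3.1]{CFT} found that the property can be read off the Sz.-Nagy--Foias characteristic function $\Theta_T$: it holds exactly when $\Theta_T$ coincides with a function whose values are symmetric for one fixed conjugation. Their criterion is the starting point of the classification in~\cite{Gu}.

The difficulty is to construct $C$ from the symmetry of $\Theta_T$. In~\cite{CFT} the unitary part of $T$ is treated separately, the rest is replaced by its functional model~\cite{SNF}, and $C$ is built on vector-valued $L^2$ spaces from the boundary values of $\Theta_T$. Another route is the one used in system theory to obtain symmetric realizations (see~\cite{Fu} for rational functions). One applies the uniqueness theorem for unitary realizations~\cite{ADRS} to $T$ and its transpose, and checks that the resulting antilinear map is an involution. The unitary part must again be set aside, and the work moves into the uniqueness theorem. Its proof computes the inner products within and between the two families $T^{*n}D_Tx$ and $T^nD_{T^*}y$, and then verifies the intertwining relations.

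The aim of this note is a proof that needs none of this. Suppose $\Theta_T$ coincides with a symmetric function $\Theta$ acting on a space $\EE$. The Julia operator of $T$ can then be regarded as a unitary operator $W$ from $\HH\oplus\EE$ to itself, and
\[
(I-z\Theta(z))^{-1}=\sum_{n\ge0}z^nP_\EE W^n|\EE .
\]
So all the operators $P_\EE W^n|\EE$ are symmetric, and this is just what is needed for time reversal, $W^nx\mapsto W^{-n}x$ for real $x\in\EE$, to define a conjugation. Only one family of vectors is involved. Its inner products depend only on the difference of the exponents, and the intertwining relation is built into the definition.

The ingredients are known. The displayed formula is a Schur complement identity, which appears as the renewal equation in~\cite[Section 2.1]{BGVW}. For separable spaces, Lemma~\ref{le:unitary} below can be deduced from a more general interpolation theorem of Amara~\cite[Theorem 2.4]{Am}; our direct proof adapts the usual argument for the uniqueness of minimal unitary dilations~\cite[Chapter I]{SNF}. The two easy implications of the theorem are proved essentially as in~\cite{CFT}, where one also finds the idea of restricting a conjugation attached to a unitary operator (there, the unitary dilation). Our contribution is the reduction of the hard implication to the powers of $W$, which we have not seen elsewhere. No result from the works just cited is assumed.

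Section~2 sets up the notation and proves the lemma on unitary operators. The criterion is proved in Section~3, and Section~4 carries out the construction for a Jordan block.

\section{Preliminaries}

\subsection{Complex symmetric operators}
Hilbert spaces are complex and of arbitrary dimension. We write $\LL(\HH)$ for the bounded operators on $\HH$, $P_\MM$ for the orthogonal projection onto a closed subspace $\MM$, and $\DD$ for the open unit disc.

A \emph{conjugation} is an antilinear isometry $C:\HH\to\HH$ with $C^2=I$; by polarization, $\ip{Cx}{Cy}=\ip{y}{x}$. Every Hilbert space has one, obtained by conjugating the coordinates in an orthonormal basis. An operator $A$ is \emph{$C$-symmetric} if $A=CA^*C$, and \emph{complex symmetric} if this holds for some $C$. The $C$-symmetric operators form a linear space that contains $I$ and the inverses of its invertible elements.

A vector $x$ is \emph{$C$-real} if $Cx=x$. Such vectors span $\HH$, since $h=\frac{h+Ch}{2}+i\,\frac{h-Ch}{2i}$. If $A$ is $C$-symmetric and $x,y$ are $C$-real, then
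\begin{equation}\label{eq:real}
\ip{Ax}{y}=\ip{CA^*x}{Cy}=\ip{y}{A^*x}=\ip{Ay}{x}.
\end{equation}

\begin{Lem}\label{le:unitary}
Let $W$ be a unitary operator on $\KK$, and let $S$ be a subset of $\KK$ such that
\begin{equation}\label{eq:moments}
\ip{W^nx}{y}=\ip{W^ny}{x}\qquad(x,y\in S,\ n\ge0).
\end{equation}
Then there is a conjugation $C$ on $\KK$ which fixes each vector of $S$ and satisfies $CWC=W^*$.
\end{Lem}

\begin{proof}
Taking complex conjugates shows that \eqref{eq:moments} holds for all $n\in\ZZ$. By Zorn's lemma we may enlarge $S$ to a maximal set satisfying \eqref{eq:moments}. The vectors $W^nx$ ($n\in\ZZ$, $x\in S$) then span a dense subspace. Indeed, if $h$ is orthogonal to all of them, then $S\cup\{h\}$ still satisfies \eqref{eq:moments}; so $h\in S$, and $h\perp h$.

For $x,y\in S$ and $m,n\in\ZZ$ we have
\[
\ip{W^{-n}x}{W^{-m}y}=\ip{W^{m-n}x}{y}=\ip{W^{m-n}y}{x}=\ip{W^my}{W^nx}.
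\]
Hence the two finite sums in
\[
C:\ \sum_k c_kW^{n_k}x_k\longmapsto\sum_k\bar c_kW^{-n_k}x_k\qquad(c_k\in\CC,\ n_k\in\ZZ,\ x_k\in S)
\]
have the same norm. Thus $C$ is well defined and extends to an antilinear isometry on $\KK$ that fixes each vector of $S$. The identities $C^2=I$ and $CWC=W^*$ hold on every $W^nx$, and therefore on $\KK$.
\end{proof}

\subsection{Characteristic functions and the Julia operator}
Let $T\in\LL(\HH)$ be a contraction. Put $D_T=(I-T^*T)^{1/2}$ and $D_{T^*}=(I-TT^*)^{1/2}$, and let $\DT$, $\DTT$ be the closures of their ranges. From $TD_T^2=D_{T^*}^2T$, polynomial approximation of the square root gives $TD_T=D_{T^*}T$, and hence $T^*D_{T^*}=D_TT^*$. In particular $T\DT\subset\DTT$ and $T^*\DTT\subset\DT$. The \emph{Julia operator} $R:\HH\oplus\DT\to\HH\oplus\DTT$ and its adjoint are
\[
R=\begin{pmatrix}T^*&D_T\\ D_{T^*}&-T\end{pmatrix},\qquad
R^*=\begin{pmatrix}T&D_{T^*}\\ D_T&-T^*\end{pmatrix}.
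\]
Multiplying these matrices in both orders shows that $R$ is unitary.

The \emph{characteristic function} of $T$ is the analytic function whose value at $z\in\DD$ is
\[
\Theta_T(z)=\bigl(-T+zD_{T^*}(I-zT^*)^{-1}D_T\bigr)|\DT:\ \DT\to\DTT .
\]
For $x\in\DT$ and $h=(I-zT^*)^{-1}D_Tx$, the definitions give
\begin{equation}\label{eq:transfer}
R(zh\oplus x)=h\oplus\Theta_T(z)x .
\end{equation}
Taking norms, $\|x\|^2-\|\Theta_T(z)x\|^2=(1-|z|^2)\|h\|^2$. So $\Theta_T$ is \emph{contractive}, that is, $\|\Theta_T(z)\|\le1$. It is also \emph{pure}, that is, $\|\Theta_T(0)x\|<\|x\|$ for $x\ne0$, because $D_T$ is injective on $\DT$.

Following~\cite{SNF}, we say that $\Theta_T$ \emph{coincides} with $\Theta:\DD\to\LL(\EE)$ if there are unitary operators $U:\EE\to\DT$ and $U_*:\EE\to\DTT$ with
\begin{equation}\label{eq:coincide}
\Theta(z)=U_*^*\Theta_T(z)U\qquad(z\in\DD).
\end{equation}

\section{The main theorem}

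\begin{Thm}[Chevrot, Fricain and Timotin]\label{th:main}
For any contraction $T\in\LL(\HH)$, each of the following conditions implies the other two.
\begin{enumerate}
\item[\rm(i)] $T$ is complex symmetric.
\item[\rm(ii)] Some antilinear isometry $J$ of $\DT$ onto $\DTT$ satisfies $\Theta_T(z)=J\Theta_T(z)^*J$ for all $z\in\DD$.
\item[\rm(iii)] For some Hilbert space $\EE$ with a conjugation $J'$, the function $\Theta_T$ coincides with a pure contractive analytic function $\Theta:\DD\to\LL(\EE)$ all of whose values are $J'$-symmetric.
\end{enumerate}
\end{Thm}

\begin{proof}
(i)$\Rightarrow$(ii)\quad Let $T=CT^*C$. The operator $CD_TC$ is positive and its square is $I-TT^*$, so $CD_TC=D_{T^*}$. Hence $C$ interchanges $\DT$ and $\DTT$, and
\[
C\bigl(-T^*+\bar zD_T(I-\bar zT)^{-1}D_{T^*}\bigr)C=-T+zD_{T^*}(I-zT^*)^{-1}D_T .
\]
Restricted to $\DT$, this is (ii) with $J=C|\DT$.

\smallskip
(ii)$\Rightarrow$(iii)\quad Take $\EE=\DT$, any conjugation $J'$ on $\EE$, and the unitary operators $U=I$, $U_*=JJ'$. The function $\Theta=U_*^*\Theta_T$ is pure, contractive and analytic, since $\Theta_T$ is. As $J=U_*J'$,
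\[
\Theta(z)=U_*^*J\Theta_T(z)^*J=J'\Theta_T(z)^*U_*J'=J'\Theta(z)^*J'.
\]

\smallskip
(iii)$\Rightarrow$(i)\quad With $U,U_*$ as in \eqref{eq:coincide}, the operator
\[
W=(I\oplus U_*^*)\,R\,(I\oplus U)
\]
is unitary on $\HH\oplus\EE$, and $P_\HH W|\HH=T^*$. Let $z\in\DD$ and $e\in\EE$. By \eqref{eq:transfer} there is $h\in\HH$ with $W(zh\oplus e)=h\oplus\Theta(z)e$, so that
\[
(I-zW)(zh\oplus e)=0\oplus(I-z\Theta(z))e .
\]
Apply $P_\EE(I-zW)^{-1}$ to both sides. Since $I-z\Theta(z)$ is invertible, we obtain
\begin{equation}\label{eq:key}
(I-z\Theta(z))^{-1}=P_\EE(I-zW)^{-1}|\EE=\sum_{n\ge0}z^nP_\EE W^n|\EE .
\end{equation}
The left side is $J'$-symmetric. So if $x,y\in\EE$ are $J'$-real, \eqref{eq:real} gives
\[
\sum_{n\ge0}z^n\ip{W^nx}{y}=\sum_{n\ge0}z^n\ip{W^ny}{x}\qquad(z\in\DD).
\]
Comparing coefficients, we see that the set of $J'$-real vectors of $\EE$ satisfies \eqref{eq:moments}. By Lemma~\ref{le:unitary}, some conjugation $C$ on $\HH\oplus\EE$ fixes these vectors and satisfies $CWC=W^*$. They span $\EE$, so $C|\EE=J'$ and $C\EE=\EE$. As $C$ preserves orthogonality, it restricts to a conjugation on $\HH$ and commutes with $P_\HH$. For $h\in\HH$ we conclude that
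\[
CT^*Ch=P_\HH CWCh=P_\HH W^*h=Th. \qedhere
\]
\end{proof}

\begin{remark}
The unitary part of $T$ required no attention: it is absorbed by the passage to a maximal set in Lemma~\ref{le:unitary}. The case $\EE=\{0\}$ is the classical fact that unitary operators are complex symmetric, which has thus been proved along the way.
\end{remark}

The construction also shows how the conjugation depends on $J$. Recall that $T$ is \emph{completely non-unitary} if it is not unitary on any nonzero reducing subspace.

\begin{Cor}\label{co:extension}
Every $J$ as in {\rm(ii)} extends to a conjugation on $\HH$ for which $T$ is symmetric. If $T$ is completely non-unitary, this extension is unique.
\end{Cor}

\begin{proof}
Construct $C$ as above, with $\EE=\DT$, $U=I$ and $U_*=JJ'$. For $x\in\DT$, the $\HH$-components of the equality $CW(0\oplus x)=W^*(0\oplus J'x)$ give $CD_Tx=D_{T^*}Jx$. Now regard $x$ as a vector of $\HH$. By the proof of (i)$\Rightarrow$(ii), $CD_Tx=D_{T^*}Cx$ and $Cx\in\DTT$. Since $D_{T^*}$ is injective on $\DTT$, we get $Cx=Jx$.

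Two such extensions agree on a closed subspace $\MM$ that is invariant under $T$ and $T^*$. It contains $\DT$, and also $\DTT$, where both extensions equal $J^{-1}$. So $\MM^\perp$ reduces $T$ and $T|\MM^\perp$ is unitary. If $T$ is completely non-unitary, then $\MM=\HH$.
\end{proof}

\section{An example}

Let $e_1,\dots,e_N$ be an orthonormal basis of $\HH$, and define $Te_k=e_{k+1}$ for $k<N$ and $Te_N=0$. Then $\DT=\CC e_N$, $\DTT=\CC e_1$ and $\Theta_T(z)e_N=z^Ne_1$. Take a one-dimensional space $\EE$ with unit vector $e_0$, and put $J'e_0=e_0$, $Ue_0=e_N$, $U_*e_0=e_1$. Then $\Theta(z)=z^N$, and $W$ is the cyclic permutation $We_k=e_{k-1}$, with indices read modulo $N+1$. Formula \eqref{eq:key} becomes the geometric series for $(1-z^{N+1})^{-1}$.

The conjugation of Lemma~\ref{le:unitary} sends $W^ne_0$ to $W^{-n}e_0$. On $\HH$ it is therefore given by $Ce_k=e_{N+1-k}$, the familiar conjugation for which all $N\times N$ Toeplitz matrices are symmetric~\cite{GP}. The whole construction takes place in dimension $N+1$, whereas every unitary dilation of $T$ acts on an infinite-dimensional space.

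\end{document}
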